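\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sc}{\mathbb S}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\nf}{\mathcal N_f}
\newcommand{\zf}{\mathcal Z_f}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\Lam}{\Lambda}
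\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\fn}{f_{\ip N}}
\newcommand{\fl}{f_{\ip\Lam}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\area}{area}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Decimation limits without concave hulls]{Decimation limits for arbitrary subgroups, and without concave hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decimation of a Laurent polynomial $f$ by a finite-index subgroup of $\ZZ^d$ is the product of the rotates of $f$ by the characters of the quotient. Arzhakova, Lind, Schmidt, and Verbitskiy proved that, along the subgroups $N\ZZ^d$, the concave hulls of the rescaled logarithms of the coefficients converge to a function $\sD_f$. We strengthen this in two ways. First, we attach a decimation limit to every subgroup of $\ZZ^d$, and prove convergence at the optimal rate along every Chabauty convergent sequence of lattices of growing index. This answers one of their questions. Second, in two variables we remove the concave hull. If $f$ is absolutely irreducible, has no rotational symmetry, and has finitely many zeros on each torus, then all but an arbitrarily small proportion of the individual coefficients are within a bounded factor of the size predicted by $\sD_f$. No positivity is assumed. Cancellation is ruled out using products of non-isogenous elliptic curves.
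\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $f(x)=\sum_{k\in\ZZ^d}\widehat f(k)x^k$ be a nonzero element of the ring $\CC[\ZZ^d]$ of Laurent polynomials in $x=(x_1,\dots,x_d)$. Write $\nf$ for its Newton polytope, and $\deg_jf$ for the difference between the largest and smallest exponents of $x_j$ in $f$. Call $f$ \emph{full} if the differences of elements of $\supp f$ generate $\ZZ^d$.

Let $\Sc$ be the unit circle. The \emph{rotate} of $f$ by $\omega\in\Sc^d$ is $(\omega\cdot f)(x)=f(\omega x)$. Here products and exponentials of vectors are taken coordinatewise, and $\ip{\cdot,\cdot}$ will denote the standard bilinear form. A subgroup $\Lam$ of $\ZZ^d$ has the annihilator $\Omega_\Lam=\{\omega\in\Sc^d:\omega^k=1\text{ for all }k\in\Lam\}$, with Haar probability measure $\mu_\Lam$. If $\Lam$ has finite index $n$ we call it a \emph{lattice}, and form the \emph{decimation}
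\[
 \fl:=\prod_{\omega\in\Omega_\Lam}\omega\cdot f .
\]
Its support lies in $\Lam\cap n\nf$. For $\Lam=N\ZZ^d$ we replace $\Lam$ by $N$ in the notation.

These polynomials arise in dynamics. An integer polynomial $f$ defines a principal algebraic $\ZZ^d$-action, and Arzhakova, Lind, Schmidt, and Verbitskiy \cite{ALSV} showed that keeping only the coordinates in $N\ZZ^d$ gives another principal action. When $f$ is full, primitive, and absolutely irreducible, the new action is the one defined by $\fn$ \cite[Prop.~8.4]{ALSV}.

To measure the coefficients of $\fl$, put $\cP_\Lam=\nf\cap n^{-1}\Lam$ and
\[
 \sL_\Lam f(r):=\frac1n\log\bigl|\widehat{\fl}(nr)\bigr|\qquad(r\in\cP_\Lam),
\]
with $\sL_\Lam f=-\infty$ elsewhere. Let $\sD_\Lam f$ be the concave hull of $\sL_\Lam f$, that is, the infimum of its affine majorants. The \emph{Ronkin function} and the \emph{decimation limit} of $f$ are
\begin{equation}\label{eq:ronkin}
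 \sR_f(u):=\int_{\Sc^d}\log|f(e^uz)|\,dz,\qquad
 \sD_f(r):=\inf_{u\in\RR^d}\{\sR_f(u)-\ip{r,u}\},
\end{equation}
where $dz$ is Haar probability measure. The function $\sR_f$ is convex and Lipschitz, and $\sD_f$ is finite exactly on $\nf$ \cite{PR}.

The main theorem of \cite{ALSV} says that $\sD_Nf\to\sD_f$ uniformly on $\nf$. Its proof gives the rate $O(1/N)$ and extends to rectangular lattices. According to \cite[\S9.1]{ALSV}, Hanfeng Li has shown in unpublished work that $\sD_\Lam f\to\sD_f$ whenever the shortest nonzero vector of $\Lam$ tends to infinity.

Two problems about this theorem are posed in \cite{ALSV}. Question 9.1 there asks whether $\sD_\Lam f$ converges, and to what, when $\Lam$ tends to an arbitrary subgroup $\Delta$ of infinite index. Convergence of subgroups is in the Chabauty topology, meaning eventual agreement on each finite set. Question 9.2 asks whether, for integer polynomials, each nonzero coefficient has the size predicted by $\sD_f$, so that the concave hull is unnecessary. We solve the first problem, and prove a version of the second in two variables that allows a small proportion of exceptions.

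\begin{definition}
For an arbitrary subgroup $\Lam$ of $\ZZ^d$ let
\[
 \sR_{f,\Lam}(u):=\sup_{z\in\Sc^d}\int_{\Omega_\Lam}\log|f(e^uz\omega)|\,d\mu_\Lam(\omega),\qquad
 \sD_{f,\Lam}(r):=\inf_{u\in\RR^d}\{\sR_{f,\Lam}(u)-\ip{r,u}\}.
\]
We call $\sD_{f,\Lam}$ the \emph{decimation limit of $f$ relative to $\Lam$}. In particular $\sD_{f,\{0\}}=\sD_f$.
\end{definition}

\begin{theorem}\label{thm:subgroups}
Let $0\ne f\in\CC[\ZZ^d]$. Each $\sD_{f,\Lam}$ is finite, concave, and continuous on $\nf$, and equals $-\infty$ off $\nf$.
\begin{enumerate}
\item Let $N_1,\dots,N_d\ge1$ be integers. If the subgroups $\Lam$ and $\Delta$ have the same intersection with the box $\{k:|k_j|<N_j\text{ for all }j\}$, then on $\nf$
\[
 |\sD_{f,\Lam}-\sD_{f,\Delta}|\le\sum_{j=1}^d\frac{\deg_jf}{N_j}.
\]
\item If $\Lam$ has finite index $n$, then on $\nf$
\[
 0\le\sD_{f,\Lam}-\sD_\Lam f\le\frac1n\sum_{j=1}^d\log(1+n\deg_jf).
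\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:chabauty}
Let $\Delta$ be a subgroup of $\ZZ^d$ of rank $d-s$, where $s\ge1$. If lattices $\Lam$ tend to $\Delta$, then $\sD_\Lam f\to\sD_{f,\Delta}$ uniformly on $\nf$. More precisely, if $N\ge2$ and $\Lam$ agrees with $\Delta$ on $\{\|k\|_\infty<N\}$, then
\[
 \sup_{\nf}|\sD_\Lam f-\sD_{f,\Delta}|=
 \begin{cases}O(1/N)&\text{if }s\ge2,\\ O((\log N)/N)&\text{if }s=1,\end{cases}
\]
with implied constants depending only on $\nf$.
\end{corollary}

Examples \ref{ex:binomial} and \ref{ex:line} show that both rates are optimal, and that the bound in Theorem~\ref{thm:subgroups}(1) is attained up to the factor $\log2$.

Now let $d=2$. The \emph{fiber} of $f$ over $u\in\RR^2$ is the set of zeros of $f$ on the torus $e^u\Sc^2$.

\begin{definition}
A polynomial $f\in\CC[\ZZ^2]$ with at least two terms is \emph{rotation-free} if it is square-free and is coprime to $\omega\cdot f$ for every $\omega\in\Sc^2\smallsetminus\{1\}$. Its \emph{flat set} $\zf$ consists of those $r$ for which the infimum in \eqref{eq:ronkin} is attained at a point $u$ with infinite fiber.
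\end{definition}

We will see in Lemma \ref{lem:flat} that a full, absolutely irreducible polynomial is rotation-free, and that its flat set is empty unless $\nf$ is centrally symmetric.

Following \cite{KSW}, call a sequence of lattices $\Lam_\nu\subset\ZZ^2$ \emph{well-shaped} if their indices $n_\nu$ tend to infinity and $\Lam_\nu$ has a basis of vectors of length $O(\sqrt{n_\nu})$. The basic example is $N\ZZ^2$. For such a sequence $|\cP_{\Lam_\nu}|=(\area(\nf)+o(1))\,n_\nu$.

\begin{theorem}\label{thm:coefficients}
Let $f\in\CC[\ZZ^2]$ be rotation-free and $\{\Lam_\nu\}$ be well-shaped. For every $\varepsilon>0$ there is a $C$ such that, for all large $\nu$, the inequality
\[
 |\sL_{\Lam_\nu}f(r)-\sD_f(r)|\le\frac C{n_\nu}
\]
holds for all but at most $\varepsilon n_\nu$ of the points $r\in\cP_{\Lam_\nu}\smallsetminus\zf$.
\end{theorem}

\begin{corollary}\label{cor:square}
Let $f\in\CC[\ZZ^2]$ be full and absolutely irreducible. Suppose that its fibers are finite, as is automatic if $\nf$ is not centrally symmetric. Let $C_N\to\infty$ arbitrarily slowly. Then
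\[
 C_N^{-1}\,e^{N^2\sD_f(k/N^2)}\le\bigl|\widehat{\fn}(k)\bigr|\le C_N\,e^{N^2\sD_f(k/N^2)}
\]
for all but $o(N^2)$ of the points $k\in N\ZZ^2\cap N^2\nf$. In particular, $\fn$ has $(1+o(1))N^2\area(\nf)$ nonzero terms.
\end{corollary}

Question 9.2 of \cite{ALSV} asks only for accuracy up to a factor $e^{o(N^2)}$, but allows no exceptions among the nonzero coefficients. Exceptions really occur for real polynomials (Example \ref{ex:exceptions}). We do not decide whether they occur for integer polynomials when $d\ge2$.

The earlier results on individual coefficients concern polynomials coming from dimer models, where the coefficients are signed counts of matchings and the fibers have at most two points. See Kenyon, Okounkov, and Sheffield \cite{KOS}, \cite[Rem.~2.6]{ALSV}, and the finer asymptotics of Boutillier and de Tili\`ere \cite{BT} and of Kenyon, Sun, and Wilson \cite{KSW}. In general a fiber has many points, and their contributions to a coefficient may cancel.

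The proof of Theorem \ref{thm:coefficients} has three steps. Near a typical torus, the rescaled decimations converge to a product of theta functions, one for each point of the fiber. This is a holomorphic form of the double product asymptotics in \cite[Thm.~1]{KSW}, and we derive it by compactness. Next, the squared moduli of the normalized Fourier coefficients of this product are the values of a real analytic function along an orbit of translations of a compact torus. So they can vanish on a set of positive density only by vanishing on a whole coset of a lattice. Finally, vanishing on a coset would give an algebraic relation among elliptic functions that belong to pairwise non-isogenous curves.

\section{Examples}\label{sec:examples}

In one or two variables we name the variables $x$ and $y$.

\begin{example}\label{ex:binomial}
Let $f=\prod_j(1+x_j)^{a_j}$ and $\Lam=\bigoplus_jN_j\ZZ$. Then
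\[
 \sR_{f,\Lam}(u)=\sum_j\frac{a_j}{N_j}\log(1+e^{N_ju_j}),\qquad \sR_f(u)=\sum_ja_j\max\{0,u_j\}.
\]
At the center of $\nf$ we get $\sD_f=0$ and $\sD_{f,\Lam}=(\log2)\sum_ja_j/N_j$. This is $\log 2$ times the bound in Theorem \ref{thm:subgroups}(1) for $\Delta=\{0\}$. Together with part (2), it shows that the rate $1/N$ in Corollary~\ref{cor:chabauty} is attained.
\end{example}

\begin{example}\label{ex:line}
Let $f=1+x+y$ and $\Delta=\ZZ\oplus\{0\}$. By Jensen's formula $\sR_{f,\Delta}(u)=\max\{\log(1+e^{u_1}),u_2\}$, and so
\[
 \sD_{f,\Delta}(r,s)=(1-s)\log(1-s)-r\log r-(1-r-s)\log(1-r-s).
\]
This is the limit along every sequence of lattices tending to $\Delta$, however skew. For $\Lam=\ZZ\oplus N\ZZ$ with $N$ even we have $\fl=(1+x)^N-y^N$, and
\[
 \sD_\Lam f(\tfrac12,0)=\frac1N\log\binom N{N/2}=\log2-\frac{\log N}{2N}+O\Bigl(\frac1N\Bigr).
\]
Thus the logarithm in Corollary \ref{cor:chabauty} is needed.
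\end{example}

\begin{example}
The polynomial $1+x+x^2+y$ is full and absolutely irreducible, and its Newton polygon is a triangle, so Corollary \ref{cor:square} applies. It has four zeros with $|x|=1$ and $|y|=1/2$, and is therefore outside the scope of the dimer results. By contrast, $1+x^2+y$ is not full. For odd $N$ its decimation is even in $x$, so about half of the coefficients vanish. Some hypothesis on rotations is thus necessary.
\end{example}

\begin{example}\label{ex:exceptions}
We adapt \cite[Example 2.3]{ALSV}. Let $f=1-2\cos(2\pi\theta)x+x^2+y$ with $\theta$ irrational. Corollary \ref{cor:square} applies, and the coefficient of $x^N$ in $\fn$ is $-2N\cos(2\pi N\theta)\ne0$. For a residual set of $\theta$ it has modulus less than $e^{-N^3}$ infinitely often. So the exceptional set cannot be omitted.

When $d=1$ there are exceptions even over $\ZZ$. If $f=(x^2-4)(x-1)$ and $N$ is odd, then $\fn=(x^{2N}-4^N)(x^N-1)$. Hence $\sL_Nf(2)=0$, whereas $\sD_f(2)=\log2$.
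\end{example}

\section{Decimation limits relative to subgroups}\label{sec:subgroups}

Here we prove Theorem \ref{thm:subgroups} and its corollary by bounding $\log|f|$ from above by a trigonometric polynomial. In one variable the optimal such majorant of $\log|1-z|$ was found by Carneiro and Vaaler \cite[Thm.~1.5]{CV}. We use instead a majorant given by a positive kernel, because this can be applied to one variable after another.

\begin{lemma}\label{lem:kernel}
The function $K_N(z)=\sum_{|k|<N}(1-|k|/N)^2z^k$ is a probability density on $\Sc$. For $0\ne p\in\CC[\ZZ]$ and $x\in\CC^*$,
\[
 \log|p(x)|\le\int_\Sc\log|p(xz)|\,K_N(z)\,dz+\frac{\deg_1 p}N .
\]
\end{lemma}

\begin{proof}
If $(c_k)_{k\ge0}$ is a nonnegative, convex, summable sequence, then
\begin{equation}\label{eq:convex}
 \frac{c_0}2+\sum_{k\ge1}c_k\cos kt\ge0\qquad(t\in\RR),
\end{equation}
since two summations by parts express the left side as a nonnegative combination of Fej\'er kernels \cite[Ch.~V, \S1]{Zygmund}. Taking $c_k=b_k:=\max\{1-k/N,0\}^2$ shows that $K_N\ge0$. Its integral is $b_0=1$.

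By factoring and rescaling $p$, it suffices to treat $x=1$ and $p(z)=z-\zeta$. Both sides change by the same amount when $\zeta$ is replaced by $1/\bar\zeta$, and both are continuous in $\zeta$ with values in $[-\infty,\infty)$. So we may assume that $|\zeta|<1$. Expanding the logarithms gives
\[
 \int_\Sc\log|z-\zeta|\,K_N(z)\,dz-\log|1-\zeta|=\Re\sum_{k\ge1}\frac{1-b_k}k\,\zeta^k=\frac1N\Re\sum_{k\ge1}\alpha(k/N)\,\zeta^k,
\]
where $\alpha(t)=2-t$ for $0\le t\le1$ and $\alpha(t)=1/t$ for $t\ge1$. The function $\alpha$ is positive, decreasing, and convex. Hence so is the sequence $c_k=\alpha(k/N)|\zeta|^k$, which has $c_0=2$. By \eqref{eq:convex} the last expression is at least $-1/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subgroups}]
Let $K(z)=\prod_jK_{N_j}(z_j)$ and $\eta=\sum_j(\deg_jf)/N_j$. Since the kernels are nonnegative, $d$ applications of Lemma \ref{lem:kernel} give
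\[
 \log|f(x)|\le\int_{\Sc^d}\log|f(xz')|\,K(z')\,dz'+\eta\qquad(x\in(\CC^*)^d).
\]
All integrands are bounded above, so Fubini's theorem applies, with $-\infty$ allowed as a value.

The Fourier transform of $\mu_\Lam$ is the indicator function of $\Lam$, and that of $K$ is supported in the box on which $\Lam$ and $\Delta$ agree. Hence $K*\mu_\Lam=K*\mu_\Delta$. For every $z\in\Sc^d$ it follows that
\[
 \int\log|f(e^uz\omega)|\,d\mu_\Lam(\omega)
 \le\iint\log|f(e^uzz'\omega)|\,d\mu_\Delta(\omega)\,K(z')\,dz'+\eta
 \le\sR_{f,\Delta}(u)+\eta .
\]
Thus $\sR_{f,\Lam}\le\sR_{f,\Delta}+\eta$, and so $\sD_{f,\Lam}\le\sD_{f,\Delta}+\eta$. The same holds with $\Lam$ and $\Delta$ interchanged.

Taking $\Delta=\{0\}$ and all $N_j=1$ shows that $\sD_{f,\Lam}$ is finite exactly on $\nf$, and (1) follows. As an infimum of affine functions, $\sD_{f,\Lam}$ is closed and concave. A closed concave function that is finite on a polytope is continuous there \cite[Thm.~10.2]{Rock}.

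For (2), put $T(u)=\max_s\{\sL_\Lam f(s)+\ip{s,u}\}$. By the definition of concave hull, $\sD_\Lam f(r)=\inf_u\{T(u)-\ip{r,u}\}$. Consider the polynomial $z\mapsto\fl(e^uz)$. Its largest coefficient has modulus $e^{nT(u)}$, its supremum norm on $\Sc^d$ is $e^{n\sR_{f,\Lam}(u)}$, and it has at most $\prod_j(1+n\deg_jf)$ terms. Therefore
\begin{equation}\label{eq:height}
 0\le\sR_{f,\Lam}(u)-T(u)\le\frac1n\sum_j\log(1+n\deg_jf),
\end{equation}
which gives (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:chabauty}]
Choose $s$ standard basis vectors that are linearly independent modulo the rational span of $\Delta$. Their combinations with coefficients in $\{0,\dots,N-1\}$ are distinct modulo $\Delta$, and hence modulo $\Lam$. So $\Lam$ has index $n\ge N^s$. Now add the two estimates in Theorem~\ref{thm:subgroups}.
\end{proof}

\section{Fibers and Ronkin functions}\label{sec:fibers}

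In this section and the next two we take $d=2$. Recall that two elements of $\CC[\ZZ^2]$ with infinitely many common zeros in $(\CC^*)^2$ have a common factor. Also, if $\phi$ divides $\psi$ and $\supp\psi\subset\supp\phi$, then $\psi$ is a scalar multiple of $\phi$, because Newton polygons add under multiplication.

\begin{lemma}\label{lem:flat}
A full, absolutely irreducible polynomial is rotation-free. If $f$ is rotation-free, then $\nf$ has nonempty interior. Moreover, each irreducible factor of $f$ has at most one infinite fiber, and has none unless its Newton polygon is centrally symmetric. In particular $\zf$ is a finite union of compact convex sets.
\end{lemma}

\begin{proof}
If $f$ is absolutely irreducible and is not coprime to $\omega\cdot f$, then the two are proportional. So $\omega^k$ is constant on $\supp f$, and fullness forces $\omega=1$.

Let $\phi$ be an irreducible factor of a rotation-free $f$. If $\supp\phi$ were contained in a line, then a whole circle of rotations would take $\phi$ to multiples of itself. Hence it is not, and $\nf$ has nonempty interior.

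On $e^u\Sc^2$ the conjugate $\bar\phi$ agrees with the irreducible polynomial
\[
 \phi^u(x)=\sum_k\overline{\widehat\phi(k)}\,e^{2\ip{k,u}}x^{-k}.
\]
If the fiber of $\phi$ over $u$ is infinite, then $\phi$ and $\phi^u$ differ by a unit, so $\mathcal N_\phi$ is centrally symmetric. If the fiber over $u'$ is also infinite, then $\phi^u$ and $\phi^{u'}$ are proportional. Thus $\ip{k,u-u'}$ is constant on $\supp\phi$, and $u=u'$. Finally, $\zf$ is the union of the subdifferentials of $\sR_f$ at these finitely many points.
\end{proof}

From now until the end of \S\ref{sec:nonvanishing} we assume that $f$ is rotation-free. Let $V\subset(\CC^*)^2$ be its zero set, and put $\partial f=(xf_x,yf_y)$. Call $p\in V$ \emph{transversal} if the two entries of $\partial f(p)$ are linearly independent over $\RR$. At such a point the logarithmic Gauss map $\tau=xf_x/(yf_y)$ is finite and nonreal. Let $\cU$ be the set of $u$ whose fiber is nonempty and consists of transversal points.

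Transversality says that $\theta\mapsto f(e^{u+i\theta})$ has invertible derivative. By the implicit function theorem and compactness of $\Sc^2$, the set $\cU$ is open, and over a small disc about any point of $\cU$ the curve $V$ consists of finitely many disjoint \emph{sheets}
\[
 p_j(u)=e^{u+i\theta_j(u)}\qquad(1\le j\le m),
\]
with $\theta_j=(\theta_{j1},\theta_{j2})$ real analytic. Put $\tau_j=\tau(p_j)$. The computation of the Hessian in the next proof goes back to Passare and Rullg\aa rd \cite{PR}.

\begin{lemma}\label{lem:hessian}
On $\cU$ the function $\sR_f$ is real analytic with positive definite Hessian, and $\nabla\sR_f$ maps $\cU$ diffeomorphically onto an open set $\cW\subset\nf$. The set $\nf\smallsetminus(\cW\cup\zf)$ has measure zero.
\end{lemma}

\begin{proof}
First let $u$ be any point with finite fiber $\{e^{u+i\theta_j}\}$. For $s$ different modulo $2\pi$ from all the $\theta_{j1}$, let $W(s)$ be the winding number of $y\mapsto f(e^{u_1+is},y)$ along $|y|=e^{u_2}$. By Jensen's formula, the mean of $\log|f(e^{u_1+is},\cdot)|$ over this circle has derivative $W(s)$ with respect to $u_2$, and is Lipschitz in $u_2$ uniformly in $s$. Dominated convergence gives
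\[
 2\pi\,\frac{\partial\sR_f}{\partial u_2}(u)=\int_0^{2\pi}W(s)\,ds .
\]
Now $W$ is an integer-valued step function that jumps only at the $\theta_{j1}$. Arguing likewise in the other variable, we find integers $a_j$ and $b_j$ such that
\begin{equation}\label{eq:gradient}
 2\pi\,\frac{\partial\sR_f}{\partial u_1}(u)\equiv\sum_ja_j\theta_{j2},\qquad
 2\pi\,\frac{\partial\sR_f}{\partial u_2}(u)\equiv\sum_jb_j\theta_{j1}\pmod{2\pi}.
\end{equation}
A convex function with both partial derivatives at $u$ is differentiable there \cite[Thm.~25.2]{Rock}.

Suppose that $u\in\cU$. As $s$ increases through $\theta_{j1}$, the root $y$ corresponding to $p_j$ crosses the circle with $d\log|y|/ds=\Im\tau_j$. So we may take $b_j=\operatorname{sgn}\Im\tau_j$, and by symmetry $a_j=-b_j$. The gradient of a differentiable convex function is continuous, so \eqref{eq:gradient} shows that $\sR_f$ is real analytic on $\cU$. On the $j$th sheet we have $\tau_j(du_1+i\,d\theta_{j1})+(du_2+i\,d\theta_{j2})=0$. Solving for $d\theta_j$ and differentiating \eqref{eq:gradient} yields
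\[
 \ip{\Hess\sR_f(u)\,t,\,t}=\frac1{2\pi}\sum_{j=1}^m\frac{|\tau_jt_1+t_2|^2}{|\Im\tau_j|}>0\qquad(0\ne t\in\RR^2).
\]
If $\nabla\sR_f$ took the same value at two points of $\cU$, then $\sR_f$ would be affine on the segment joining them, contradicting this inequality. This proves the first assertion.

If $r$ is interior to $\nf$, then the infimum in \eqref{eq:ronkin} is attained at some $u$ \cite[Thms.~23.4, 23.5]{Rock}. If also $r\notin\cW\cup\zf$, then $u\notin\cU$, the fiber over $u$ is finite, and $r=\nabla\sR_f(u)$. For an empty fiber, \eqref{eq:gradient} gives $r\in\ZZ^2$.

It remains to treat finite fibers containing a nontransversal point. Such a point is either one of the finitely many singular points of $V$, or a critical point of the map $(x,y)\mapsto(|x|,|y|)$ on $V$. By Sard's theorem the images of these points form a semialgebraic set of dimension at most one. So for each $m$, the $m$-tuples of points of $V$ lying in a common finite fiber of this kind form a semialgebraic set of dimension at most one (see \cite[\S2.8]{BCR} for dimension theory). By \eqref{eq:gradient}, the point $e^{2\pi ir}$ lies in the image of one of these sets under one of countably many semialgebraic maps to $\Sc^2$. All of these images are null.
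\end{proof}

Fix $M\in GL_2(\RR)$, which will describe the limiting shape of our lattices. For $u\in\cU$ define
\begin{equation}\label{eq:curves}
 \ell_j(w)=\ip{\partial f(p_j(u)),Mw}\quad(w\in\CC^2),\qquad \Pi_j=\ell_j(2\pi i\ZZ^2),\qquad E_j=\CC/\Pi_j .
\end{equation}
By transversality $\ell_j$ maps $i\RR^2$ bijectively onto $\CC$, so each $E_j$ is an elliptic curve. Call $u$ \emph{generic} if $E_1,\dots,E_m$ are pairwise non-isogenous.

\begin{lemma}\label{lem:generic}
Almost every $u\in\cU$ is generic.
\end{lemma}

\begin{proof}
Work over a disc on which the sheets are defined. The holomorphic function $\tau$ is nonconstant on each sheet. For if $\tau\equiv c$ on a sheet, then the irreducible factor $\phi$ of $f$ vanishing there divides $x\phi_x-cy\phi_y$. This makes $k_1-ck_2$ constant on $\supp\phi$. As $c\notin\RR$, the factor $\phi$ would be a monomial.

The period ratio of $E_j$ is the image of $\tau_j$ under a real M\"obius transformation depending only on $M$. Isogenous curves have period ratios related by $GL_2(\QQ)$. So if $E_j$ and $E_l$ are isogenous, then $\tau_l=\psi(\tau_j)$ for some $\psi$ in a fixed countable set of real M\"obius transformations.

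Suppose that one such equation, with $j\ne l$, holds on a set of positive measure. By analyticity it holds on the whole disc. Pass to a smaller disc over which $\tau$ is a holomorphic coordinate on the $l$th sheet. Then $p_j(u)\mapsto p_l(u)$ is a holomorphic map between the sheets. The coordinates of $p_l/p_j$ are therefore holomorphic functions of modulus one, so $p_l=\omega p_j$ for a constant $\omega\in\Sc^2\smallsetminus\{1\}$. But then $f$ and $\omega\cdot f$ both vanish on the $j$th sheet, contrary to the assumption that $f$ is rotation-free.
\end{proof}

\section{Local limits of decimations}\label{sec:local}

Lemma \ref{lem:kernel} loses an amount proportional to the degree. To work to within bounded factors we need a version with no such loss. It holds in every dimension.

\begin{lemma}\label{lem:radial}
There is a symmetric probability measure $\lambda$ on $\RR^d$ with finite second moment such that, for all $0\ne g\in\CC[\ZZ^d]$ and $w\in\CC^d$,
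\[
 \log|g(e^w)|\le\int\sR_g(\Re w+t)\,d\lambda(t).
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be a radial Schwartz probability density on $\CC^d=\RR^{2d}$ whose Fourier transform $\int\Phi(\zeta)e^{-i\xi\cdot\zeta}d\zeta$ is supported in $\{|\xi|<1\}$. One is obtained by normalizing the square of a real radial Schwartz function with transform supported in $\{|\xi|<1/2\}$. Since $\log|g(e^w)|$ is subharmonic and is bounded above by $C(1+|w|)$,
\[
 \log|g(e^w)|\le\iint\log|g(e^{w+t+is})|\,\Phi(t+is)\,ds\,dt .
\]
For fixed $t$, the Fourier transform of $s\mapsto\Phi(t+is)$ vanishes on $\ZZ^d\smallsetminus\{0\}$, so its periodization over $2\pi\ZZ^d$ is constant. The inner integral thus equals $\sR_g(\Re w+t)\int\Phi(t+is)\,ds$. Take $\lambda$ to be the marginal of $\Phi$ in $t$.
\end{proof}

Let $\Lam_\nu=B_\nu\ZZ^2$ be lattices of index $n_\nu\to\infty$, and suppose that $B_\nu/\sqrt{n_\nu}$ converges to a matrix $B$. Then $|\det B|=1$. Let $M_\nu$ and $M$ be the inverse transposes of $B_\nu$ and $B$, so that $\sqrt{n_\nu}\,M_\nu\to M$ and $\Omega_{\Lam_\nu}=\{e^{2\pi iM_\nu a}:a\in\ZZ^2\}$. The error to be controlled is
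\[
 \sE_\nu(r):=n_\nu\bigl(\sL_{\Lam_\nu}f(r)-\sD_f(r)\bigr)\qquad(r\in\cP_{\Lam_\nu}),
\]
and we put $\sE_\nu=-\infty$ elsewhere.

Fix $u\in\cU$, use the notation \eqref{eq:curves}, and let $H=M^{\mathsf T}\Hess\sR_f(u)\,M$. Let $A_j$ be the area of $E_j$. There is an entire function $\sigma_j$, with simple zeros at the points of $\Pi_j$ and no other zeros, such that
\[
 \Gamma_j(z):=\log|\sigma_j(z)|-\frac{\pi|z|^2}{2A_j}
\]
is $\Pi_j$-periodic and has mean zero on $E_j$. This is the normalized theta function of the origin \cite[\S\S2--3]{Mumford}, that is, the Weierstrass sigma function times the exponential of a quadratic polynomial. Throughout, $v$ denotes $\Re w$.

\begin{proposition}\label{prop:local}
Suppose that $r_\nu\in\cP_{\Lam_\nu}$ and $r_\nu\to\nabla\sR_f(u)$. Then there are vectors $\varphi_j\in\RR^2$ and a $2\pi i\ZZ^2$-periodic entire function $G(w)=\sum_{k\in\ZZ^2}g(k)e^{\ip{k,w}}$ such that
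\begin{equation}\label{eq:modulus}
 \log|G(w)|=\tfrac12\ip{Hv,v}+\sum_{j=1}^m\Gamma_j(z_j(w)),\qquad\text{where }z_j(w)=\ell_j(w+i\varphi_j),
\end{equation}
and such that along a subsequence, for every $k\in\ZZ^2$,
\begin{equation}\label{eq:limit}
 \sE_\nu(r_\nu+B_\nu k/n_\nu)\longrightarrow\log|g(k)|+\tfrac12\ip{H^{-1}k,k}\quad\text{in }[-\infty,\infty).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:hessian}, for large $\nu$ we have $r_\nu=\nabla\sR_f(u_\nu)$ with $u_\nu\to u$. Put
\[
 G_\nu(w)=f_{\ip{\Lam_\nu}}(e^{u_\nu+M_\nu w})\,\exp\bigl(-n_\nu\sR_f(u_\nu)-n_\nu\ip{r_\nu,M_\nu w}\bigr).
\]
Since $n_\nu r_\nu\in\Lam_\nu$ and $\ip{B_\nu k,M_\nu w}=\ip{k,w}$, this is a Laurent polynomial $\sum_kg_\nu(k)e^{\ip{k,w}}$ in $e^w$. The Ronkin function of $f_{\ip{\Lam_\nu}}$ is $n_\nu\sR_f$, so that of this polynomial is
\[
 \rho_\nu(v)=n_\nu\bigl[\sR_f(u_\nu+M_\nu v)-\sR_f(u_\nu)-\ip{r_\nu,M_\nu v}\bigr].
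\]
Now $\sR_f$ is convex, globally Lipschitz, and smooth near $u$. Hence $0\le\rho_\nu(v)\le C|v|^2$ for all $v$, with $C$ independent of $\nu$, and $\rho_\nu(v)\to\frac12\ip{Hv,v}$.

By Lemma \ref{lem:radial}, $\log|G_\nu(w)|\le C'(1+|v|^2)$. So a subsequence converges locally uniformly to a periodic entire function $G$ obeying the same bound. Since $\rho_\nu(0)=0$, the maximum of $|G_\nu|$ on $i\RR^2$ is at least $1$, and therefore $G\not\equiv0$.

When holomorphic functions converge locally uniformly to a limit that is not identically zero, the logarithms of their moduli converge in $L^1_{\rm loc}$. This follows from the compactness theorem for subharmonic functions \cite[Thm.~4.1.9]{Hormander}. Hence
\begin{equation}\label{eq:mean}
 \int_{[0,1]^2}\log|G(v+2\pi is)|\,ds=\tfrac12\ip{Hv,v}\quad\text{for almost every }v.
\end{equation}

To prove \eqref{eq:limit}, let $s_\nu=r_\nu+B_\nu k/n_\nu$. Using $\sR_f(u_\nu)=\sD_f(r_\nu)+\ip{r_\nu,u_\nu}$, we get
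\[
 \log|g_\nu(k)|=\sE_\nu(s_\nu)+n_\nu\bigl[\sD_f(s_\nu)-\sD_f(r_\nu)+\ip{s_\nu-r_\nu,u_\nu}\bigr].
\]
On $\cW$ the function $\sD_f$ is smooth, and $-\nabla\sD_f$ is the inverse map of $\nabla\sR_f$. By Taylor's formula the last term tends to $-\frac12\ip{(\Hess\sR_f(u))^{-1}Bk,Bk}=-\frac12\ip{H^{-1}k,k}$. Since $g_\nu(k)\to g(k)$, this gives \eqref{eq:limit}.

Next we locate the zeros of $G$. Choose $\omega_{j\nu}\in\Omega_{\Lam_\nu}$ and $\varphi_{j\nu}\in[0,2\pi]^2$ with
\[
 \omega_{j\nu}e^{u_\nu}=p_j(u_\nu)\,e^{iM_\nu\varphi_{j\nu}},
\]
and pass to a subsequence along which $\varphi_{j\nu}\to\varphi_j$. For fixed $a\in\ZZ^2$, the factor of $G_\nu$ indexed by $\omega=\omega_{j\nu}e^{2\pi iM_\nu a}$ satisfies, locally uniformly in $w$,
\begin{equation}\label{eq:factor}
\begin{split}
 \sqrt{n_\nu}\,f(\omega e^{u_\nu+M_\nu w})&=\sqrt{n_\nu}\,f\bigl(p_j(u_\nu)\,e^{M_\nu(w+i\varphi_{j\nu}+2\pi ia)}\bigr)\\
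 &\longrightarrow z_j(w)+\ell_j(2\pi ia).
\end{split}
\end{equation}

Fix a ball in $\CC^2$. If the factor indexed by some $\omega\in\Omega_{\Lam_\nu}$ vanishes at a point $w$ of the ball and $\nu$ is large, then $\omega e^{u_\nu+M_\nu w}=p_j(u_\nu+M_\nu v)$ for some $j$. Thus $\omega$ is within $O(n_\nu^{-1/2})$ of $\omega_{j\nu}$. It therefore has the form above with $|a|\le K$, where $K$ does not depend on $\nu$. Increase $K$ so that the linear functions on the right of \eqref{eq:factor} with $|a|>K$ have no zeros in the ball.

For large $\nu$ the pairs $(j,a)$ with $|a|\le K$ index distinct factors. Subtracting the logarithms of the moduli of the corresponding functions \eqref{eq:factor} from $\log|G_\nu|$ leaves a harmonic function on the ball. Passing to the limit in $L^1_{\rm loc}$, we see that $\log|G|-\sum_j\log|\sigma_j\circ z_j|$ is harmonic on the ball, and hence on $\CC^2$.

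Consequently $h=\log|G|-\sum_j\Gamma_j\circ z_j$ has constant Laplacian. By \eqref{eq:mean} and the upper bound for $\log|G|$, the integral of $|h(v+2\pi is)|$ over $s\in[0,1]^2$ is $O(1+|v|^2)$. So $h$ is a tempered distribution on $\RR^4$ whose Fourier transform is supported at the origin, that is, a polynomial. Being periodic in $\Im w$, it depends only on $v$. Finally, $s\mapsto z_j(v+2\pi is)$ carries Haar measure on $\RR^2/\ZZ^2$ to Haar measure on $E_j$, where $\Gamma_j$ has mean zero. Hence \eqref{eq:mean} gives $h=\frac12\ip{Hv,v}$, which is \eqref{eq:modulus}.
\end{proof}

\section{Elliptic curves and nonvanishing coefficients}\label{sec:nonvanishing}

Let $G$ be as in Proposition \ref{prop:local}. In view of \eqref{eq:limit}, we need to show that few of its coefficients vanish. We will repeatedly use the fact that two meromorphic functions with the same modulus differ by a constant factor of modulus one.

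We begin by translating the factors of $G$ independently of each other. For $b\in\CC$ let
\[
 h_{j,b}(z)=\frac{\sigma_j(z+b)}{\sigma_j(z)}\exp\Bigl(-\frac\pi{A_j}\bigl(\bar bz+\tfrac12|b|^2\bigr)\Bigr),
\]
so that $\log|h_{j,b}(z)|=\Gamma_j(z+b)-\Gamma_j(z)$. If $\xi\in\Pi_j$, then $h_{j,\xi}$ has modulus one and so is constant. Substituting the resulting formula for $\sigma_j(z+\xi)$ gives
\begin{equation}\label{eq:character}
 h_{j,b}(z+\xi)=\exp\bigl(2\pi i\,\Im(\bar\xi b)/A_j\bigr)\,h_{j,b}(z)\qquad(\xi\in\Pi_j).
\end{equation}
For $\beta\in\CC^m$ put $G_\beta(w)=G(w)\prod_jh_{j,\beta_j}(z_j(w))$. By \eqref{eq:modulus} the quotient $G/\prod_j\sigma_j\circ z_j$ is entire. So $G_\beta(w)$ is given by an entire function of $(\beta,\bar\beta,w)$, and
\begin{equation}\label{eq:deformed}
 \log|G_\beta(w)|=\tfrac12\ip{Hv,v}+\sum_j\Gamma_j(z_j(w)+\beta_j).
\end{equation}
Write $\ell=(\ell_1,\dots,\ell_m)\colon\CC^2\to\CC^m$.

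\begin{lemma}\label{lem:coset}
If $u$ is generic, then $g$ does not vanish identically on any coset $k_0+q\ZZ^2$ with $q\ge1$.
\end{lemma}

\begin{proof}
Suppose that it does. Then
\[
 \sum_{a\in\{0,\dots,q-1\}^2}e^{-2\pi i\ip{k_0,a}/q}\,G(w+2\pi ia/q)=0 .
\]
Let $\beta(a)=\ell(2\pi ia/q)$. By \eqref{eq:modulus} and \eqref{eq:deformed}, the functions $G(w+2\pi ia/q)$ and $G_{\beta(a)}(w)$ have the same modulus. Dividing by $G$, we obtain constants $c_a$ of modulus one such that
\[
 \Psi(\zeta_1,\dots,\zeta_m)=\sum_ac_a\prod_{j=1}^mh_{j,\beta_j(a)}(\zeta_j)
\]
vanishes at $(z_1(w),\dots,z_m(w))$ whenever $z_j(w)\notin\Pi_j$ for all $j$.

The form $\Im(\bar\xi\xi')/A_j$ is integer-valued and unimodular on $\Pi_j$, and the $\beta_j(a)$ represent the distinct classes of $q^{-1}\Pi_j/\Pi_j$. So \eqref{eq:character} has two consequences. First, each $h_{j,\beta_j(a)}$ is an elliptic function for $q\Pi_j$, and thus $\Psi$ is a rational function on the abelian variety $X=\prod_j\CC/q\Pi_j$. Second, when $\zeta_1$ is translated by $\Pi_1$, the summands of $\Psi$ transform by pairwise distinct characters. They are therefore linearly independent, and $\Psi\not\equiv0$.

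Let $Y$ be the Zariski closure of the image of $\ell(\CC^2)$ in $X$. It is a connected algebraic subgroup, and it maps onto each factor $\CC/q\Pi_j\cong E_j$. By Poincar\'e's complete reducibility theorem \cite[\S19]{Mumford}, $Y$ is isogenous to a product of simple abelian varieties, and each $E_j$ must be isogenous to one of them. The $E_j$ are pairwise non-isogenous, so $\dim Y\ge m$ and $Y=X$.

The points $(z_1(w),\dots,z_m(w))$ form a translate of $\ell(\CC^2)$, and are therefore Zariski dense in $X$. They remain so after removing those on the divisor $\bigcup_j\{\zeta_j\in\Pi_j\}$. Hence $\Psi\equiv0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:density}
If $u$ is generic, then the proportion of $k\in[-K,K]^2\cap\ZZ^2$ with $g(k)=0$ tends to zero as $K\to\infty$.
\end{proposition}

\begin{proof}
The function
\[
 \gamma(\beta)=\Bigl|\int_{[0,1]^2}G_\beta(2\pi is)\,ds\Bigr|^2
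\]
is real analytic on $\CC^m$. By \eqref{eq:deformed}, translating $\beta$ by an element of $\prod_j\Pi_j$ multiplies $G_\beta$ by a constant of modulus one. So $\gamma$ descends to the compact torus $\prod_jE_j$.

Let $k\in\ZZ^2$ and $t=H^{-1}k\in\RR^2$. Comparing \eqref{eq:modulus} with \eqref{eq:deformed} shows that
\[
 |G_{\ell(t)}(w)|=\bigl|G(w+t)\,e^{-\ip{k,w}-\ip{k,t}/2}\bigr| .
\]
The periodic function inside the modulus on the right has constant term $g(k)e^{\ip{k,t}/2}$. Thus, if $\iota\colon\ZZ^2\to\prod_jE_j$ is the homomorphism $\iota(k)=\ell(H^{-1}k)$, then
\[
 \gamma(\iota(k))=|g(k)|^2\,e^{\ip{H^{-1}k,k}} .
\]

Let $S$ be the closure of $\iota(\ZZ^2)$ in the usual topology. It is a union of finitely many cosets of a subtorus, say $q$ of them. Each of these components contains some $\iota(k_0)$, and hence contains $\iota(k_0+q\ZZ^2)$. By Lemma \ref{lem:coset}, $\gamma$ does not vanish identically on any component. By analyticity its zeros in $S$ form a closed set of Haar measure zero. By Weyl's criterion the points $\iota(k)$ with $k\in[-K,K]^2$ become equidistributed in $S$, and the result follows.
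\end{proof}

This proposition gives no uniformity in $G$. We get around that by passing to an invariant measure, in the manner of Furstenberg's correspondence principle.

\begin{proof}[Proof of Theorem \ref{thm:coefficients}]
Suppose that the conclusion fails for some $\varepsilon>0$. After passing to a subsequence and renumbering, we may assume that $|\sE_\nu(r)|>\nu$ for more than $\varepsilon n_\nu$ points $r\in\cP_{\Lam_\nu}\smallsetminus\zf$. Since the lattices are well-shaped, we may also assume that they have basis matrices with $B_\nu/\sqrt{n_\nu}\to B$. This fixes $M$, and with it the meaning of ``generic''.

Choose $r$ uniformly from $\cP_{\Lam_\nu}$, and let $\PP_\nu$ be the distribution of
\[
 \Bigl(r,\ \bigl(\sE_\nu(r+B_\nu k/n_\nu)\bigr)_{k\in\ZZ^2}\Bigr)
\]
in the compact metrizable space $\nf\times[-\infty,\infty]^{\ZZ^2}$. Write points of this space as $(r,e)$. Along a further subsequence $\PP_\nu$ converges weakly to a probability measure $\PP$, whose first marginal is normalized area on $\nf$. For fixed $k$, translation by $B_\nu k/n_\nu$ moves points by $o(1)$, and changes $\cP_{\Lam_\nu}$ by $o(n_\nu)$ elements. Hence $\PP$ is invariant under shifting $e$ by $\ZZ^2$ while keeping $r$ fixed.

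Let $F$ be the closure of $\nf\smallsetminus\zf$. The boundary of $\zf$ is null by Lemma \ref{lem:flat}. So by Lemmas \ref{lem:hessian} and \ref{lem:generic}, almost every $r\in F$ equals $\nabla\sR_f(u)$ for a generic $u\in\cU$.

Let $(r,e)\in\supp\PP$ with $r$ of this form. Then $(r,e)$ is a limit of points in the supports of the $\PP_\nu$. By Proposition \ref{prop:local}, the values $e(k)$ are given by the right side of \eqref{eq:limit} for some $G$. Thus $e(k)<\infty$ for all $k$, and by Proposition \ref{prop:density} the set where $e(k)=-\infty$ has density zero. By shift invariance and bounded convergence,
\[
 \PP\{r\in F,\ |e(0)|=\infty\}
 =\lim_{K\to\infty}\int_{\{r\in F\}}\frac{\#\{k\in[-K,K]^2:|e(k)|=\infty\}}{(2K+1)^2}\,d\PP=0 .
\]

On the other hand, for each $C$ the set $\{r\in F,\ |e(0)|\ge C\}$ is closed, and has $\PP_\nu$-measure at least $\varepsilon/(2\area\nf)$ for large $\nu$. The same lower bound therefore holds for $\PP$. Letting $C\to\infty$ gives a contradiction.
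\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:square}]
By Lemma \ref{lem:flat}, $f$ is rotation-free, and $\zf$ is empty. Apply Theorem~\ref{thm:coefficients} to $N\ZZ^2$. For each $\varepsilon$, the resulting constant $C$ is eventually smaller than $\log C_N$.
\end{proof}

\section{Remarks and Questions}\label{sec:questions}

\subsection{Higher dimensions}
When $d\ge3$ the fibers are typically infinite, and we have no analogue of Theorem \ref{thm:coefficients}. Lemma \ref{lem:radial} does, however, locate large coefficients to within distance $O(1/N)$.

Suppose that $\sR_f(u+t)\le\sR_f(u)+\ip{r,t}+C|t|^2$ for all $t\in\RR^d$. By Alexandrov's theorem, for almost every $u$ this holds with $r=\nabla\sR_f(u)$ and some $C>0$. Apply Lemma \ref{lem:radial} to $\fn$, viewed as a polynomial in the $x_j^N$, and then use Cauchy's inequality on the torus $e^{u+t}\Sc^d$ with $t=(s-r)/2C$. This gives, for every $s$,
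\[
 \sL_Nf(s)+\ip{s,u}-\sR_f(u)\le-\frac{|s-r|^2}{4C}+O(N^{-2}).
\]
By \eqref{eq:height} and the inequality $\sR_{f,\Lam}\ge\sR_f$, the maximum over $s$ of the left side is at least $-O(N^{-d}\log N)$. So for $d\ge3$ a maximizing point $s$ satisfies $|s-r|=O(1/N)$ and $\sL_Nf(s)\ge\sD_f(s)-O(N^{-d}\log N)$.

\begin{question}
Let $d\ge3$ and let $f$ be full and absolutely irreducible. Is $\sL_Nf-\sD_f=o(1)$ outside a vanishing proportion of $\cP_N$?
\end{question}

\subsection{The flat set}
The polynomial $1+x+x^{-1}+y+y^{-1}$ vanishes on a curve in $\Sc^2$. Its flat set is the set on which $\sD_f$ attains its maximum, and Theorem \ref{thm:coefficients} says nothing about the coefficients there.

\begin{question}
For rotation-free $f$, is $\sL_Nf-\sD_f=o(1)$ at all but $o(N^2)$ points of $\cP_N\cap\zf$?
\end{question}

\subsection{The best constant}
By Example \ref{ex:binomial}, the best constant by which the right side of Theorem \ref{thm:subgroups}(1) can be multiplied lies between $\log2$ and $1$. We do not know whether it equals $\log2$.

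\end{document}
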